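\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}

\title{Resolutions of exact vertices in $AdS_5\times S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
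\maketitle

\begin{abstract}
A BRST-exact vertex of the pure spinor superstring in $AdS_5\times S^5$ need not have a covariant primitive.
The obstacles are Ext classes of the superconformal algebra. We compute them for two infinite families where
they had only been conjectured. Every invariant polynomial of the pure spinors is resolved in
finite-dimensional representations, and a divided difference formula gives its class in terms of Yoneda products.
We prove that these products are nonzero, and we find the rule for multiplying a physical vertex by an invariant.
For wedge products the conjecture is false. The $n$-th power of the ghost number one vertex, $n\geq3$,
does not descend to the beta-deformation. It descends to the multiplet of $\int d^4x\,\tr Z^{n+1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The superconformal algebra $\g=psl(4|4)$ acts on the pure spinor BRST complex of $AdS_5\times S^5$,
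and this action is not semisimple. Therefore the equation $V=QW$ with covariant $V$ may have no covariant solution.
Mikhailov \cite{M} proposed to measure this failure by Ext groups. He argued that they should control
correlation functions, in which the product of the vertices is BRST exact.

\subsection{Resolutions and their cohomology classes}

Let $V$ be an exact covariant vertex of ghost number $k$ in a representation $\cR$. Solve $V=QW_0$.
The symmetry variation $d_{\rm Lie}W_0$ is $Q$-closed. If it is exact, write it as $-QW_1$, and continue.
When this descent reaches ghost number two, it leaves a class in $\Ext^{k-2}(\cR,H_Q^2)$.

In \cite{M} this class was computed in one example, with $k=3$. Sections 10 and 11 of that paper
make three conjectures. They involve the finite-dimensional multiplets $H_n$ of deformations of the background
and the ghost number one vertex $\Lambda$.
\begin{itemize}
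\item[(C1)] An invariant polynomial of degree $2N$ in the pure spinors gives Yoneda products of $N-1$ classes
in $\Ext^2$, leading from $\CC$ to some $H_m$.
\item[(C2)] Its product with a vertex in $H_n$ gives Yoneda products of $N$ such classes.
\item[(C3)] The wedge power $\Lambda^n$ gives a class with values in the beta-deformation.
\end{itemize}
It was left open whether the Yoneda products are nonzero, and whether finite-dimensional representations suffice.

\subsection{Earlier work}

The bicomplex of $Q$ and $d_{\rm Lie}$ goes back to \cite{Msym}. Ferreira and Mikhailov \cite{FM} compared its
two spectral sequences in low degrees, and Ferreira \cite{F} computed the cohomology of $psl(n|n)$ in the trivial
and adjoint representations. Alday et al.\ \cite[Appendix E]{A} expressed $\STr(\lambda_L\lambda_R)^2$ through
traces and determinants and deduced that it is exact. We use their observation in Section \ref{sec:zero}.

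Finite-dimensional vertices valued in Kac modules were constructed in \cite{Mfin}. Half-BPS vertices were
constructed in \cite{BF,B,FlM,FMZ}. Our kernel $\Phi_p$ is a vertex of that type; we prove its existence
because we need a particular normalization and a uniqueness statement. We also borrow analytic superspace
\cite{HH}, the use of zero mode Koszul complexes \cite{BF,MX}, and the idea of testing cohomology on one
odd element of square zero \cite{DS}.

\subsection{Results}

We realize the multiplets as cohomology groups $\cM_n$, $n\geq1$, of line bundles on a super-Grassmannian.
For $n\geq2$, $\cM_n$ is the irreducible representation with the highest weight of $H_n$.
Each $\cM_n$ has a covariant vertex $v_n$ of ghost number two. Certain $2\times2$ determinants give classes
in $\Ext^2(\cM_n,\cM_{n\pm1})$.

Theorem \ref{thm:main} evaluates $v_n$ on every class in $\Ext^\bullet(\CC,\cM_n)$.
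It gives the resolution of every invariant polynomial and shows that the Yoneda products are nonzero.
This establishes (C1) with two amendments. A level-preserving $\Ext^2$ class also occurs in the products,
and some invariants descend to ghost number one or zero.
Theorem \ref{thm:product} establishes (C2) in the same sense for $N<n$, and for all powers of
$\STr(\lambda_L\lambda_R)$. Theorem \ref{thm:wedge} disproves (C3) and constructs the correct class.

Our $\Ext^2$ classes are defined geometrically. We do not use the sequences of tensors proposed in \cite{M},
and we do not check that they represent the same classes.

\section{Notations and review}

\subsection{Pure spinors as matrices}

We work over $\CC$. Let $F=F_0\oplus F_1=\CC^{4|4}$, with symplectic forms $\omega_0,\omega_1$.
Let $G$ be the supergroup with Lie superalgebra $\g$ and even part $G_0=SL(4)\times SL(4)$.
Put $H=Sp(F_0)\times Sp(F_1)$ and $\mathfrak h={\rm Lie}\,H$.
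A star denotes the symplectic adjoint of a matrix. On $2\times2$ blocks it is the adjugate.
The pure spinors are
\begin{equation}
\lambda_L=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\qquad
\lambda_R=\begin{pmatrix}0&-R^*\\R&0\end{pmatrix},
\end{equation}
where $LL^*=L^*L=c_L$ and $RR^*=R^*R=c_R$ are scalars. Each cone is irreducible of dimension $11$,
its ideal is generated by these ten quadrics, and it is Cohen--Macaulay \cite{Ram}.
Hence the ring $P=\bigoplus P^q$ of polynomials in $\lambda=(\lambda_L,\lambda_R)$ is Cohen--Macaulay of
dimension $22$. Put
\begin{equation}
x=\lambda_L+\lambda_R=\begin{pmatrix}0&B\\A&0\end{pmatrix},\qquad A=L+R,\qquad B=L^*-R^*.
\end{equation}
The element $[x,x]\in\g$ lies in $\mathfrak h$ and commutes with $\lambda_L$ and $\lambda_R$.
The ghost number one vertex is $\Lambda\langle E\rangle=\STr(Eg^{-1}(\lambda_L-\lambda_R)g)$, for $E\in\g$.

We will use four invariants:
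\begin{equation}
z=c_L-c_R,\qquad t=\tr LR^*=\tfrac12\STr(\lambda_L\lambda_R),\qquad a=\tfrac12\tr A^*A,\qquad d=\det A.
\end{equation}
Split each $F_i$ into two orthogonal symplectic planes, so that $F=\Pi^{(1)}\oplus\Pi^{(2)}$.
For block-diagonal $L$ and $R$, denote the blocks by $L_i,R_i,A_i,B_i$, and put
\begin{equation}
a_i=\det A_i=c_L+c_R+\tr L_iR_i^*,\qquad b_i=\det B_i=c_L+c_R-\tr L_iR_i^*.
\end{equation}
On this locus
\begin{equation}\label{blocks}
a=a_1+a_2,\quad d=a_1a_2,\quad t=a_1-b_2=a_2-b_1,\quad z=\tfrac12\tr A_iB_i,
\end{equation}
and
\begin{equation}\label{disc}
a_2b_2-a_1b_1=t\,(a_1-a_2).
\end{equation}

\begin{lemma}\label{lem:inv}
$P^H=\CC[z,d,t,a]$, and a generic $\lambda$ is $H$-conjugate to a diagonal one.
\end{lemma}

\begin{proof}
On the block-diagonal locus $c_L,c_R,\tr L_1R_1^*,\tr L_2R_2^*$ take arbitrary values.
So the map $(z,d,t,a)$ is onto $\CC^4$. For generic $\lambda$ we can use $H$ to set $L=\sqrt{c_L}\,\mathbf 1$.
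The four invariants then fix the characteristic polynomial of $R\in\sqrt{c_R}\,Sp(4)$, and hence its regular
semisimple conjugacy class. Thus a generic fibre is one orbit.
By Igusa's criterion \cite{PV}, an invariant surjection onto a normal affine variety with this property is the quotient map.
\end{proof}

\subsection{Covariant complex and bicomplex}

For a $\g$-module $\mathcal N$ with a compatible algebraic action of $H$, put
\begin{equation}
\HH^q(\mathcal N)=H^q\big((\mathcal N\otimes P^\bullet)^H,\;Q=x\big).
\end{equation}
Since $H$ is reductive, this extends to complexes and respects quasi-isomorphisms.
For finite-dimensional $\cR$, $\HH^q(\cR^*)$ is the cohomology of covariant vertices: such a vertex is determined
by its value $V(\lambda)\in\cR^*$ at $g=1$. We write $\simeq$ for equality in this cohomology.

Unless stated otherwise, $\Ext$ is taken in the category of $G$-modules. This is Lie superalgebra cohomology
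relative to ${\rm Lie}\,G_0$, and it maps to the absolute cohomology used in \cite{M}. We ignore parity shifts.
A class $\xi\in\Ext^j(\cR,\cR')$ is represented by an equivariant polynomial $\xi(x)$ of degree $j$ on the odd part of $\g$.
It acts on covariant vertices by
\begin{equation}
(v\circ\xi)(\lambda)=v(\lambda)\,\xi(x).
\end{equation}

A cochain of the bicomplex is an $\cR^*$-valued function $W(g,C,\lambda)$, where $C$ is the Faddeev--Popov ghost.
The differential $d_{\rm tot}=Q+d_{\rm Lie}$ is the vector field $\delta g=xg+gC$, $\delta C=-\frac12[C,C]$,
plus the action of $C$ on $\cR^*$. In the \emph{relative} bicomplex we take relative cochains polynomial in $g$.
They take values in finite-dimensional representations.
In the \emph{absolute} bicomplex we take all cochains, as Taylor series at $g=1$.
Its spectral sequence $E$ starts from $\Ext(\cR,H_Q)$. Put
\begin{equation}
(\ev W)(\lambda)=W(1,-x,\lambda).
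\end{equation}

\begin{lemma}\label{lem:ev}
(a) The map $\ev$ is a quasi-isomorphism from the relative bicomplex to the covariant complex.

(b) Fix $\lambda$ with $[x,x]=0$ and $r\in\cR$ with $xr=0$. Then $(\ev W)(\lambda)\langle r\rangle$ vanishes for
every exact $W$ in the absolute bicomplex.
\end{lemma}

\begin{proof}
At $g=1$, $C=-x$ we have $\delta g=0$ and $\delta C=-\frac12[x,x]$. This proves (b).
Relative cochains do not depend on the ghosts of even generators, so in (a) $\ev$ is a chain map.
It is left inverse to the inclusion of covariant vertices. This inclusion is a quasi-isomorphism, because
polynomial sections are induced from the reductive group $H$ and so are injective $G$-modules.
\end{proof}

Thus $V\simeq v\circ\xi$ means that $V\pm v\xi=d_{\rm tot}(W_0+W_1+\ldots)$.
In other words, $V$ has a descent in finite-dimensional representations which ends on the vertex $v$, with class $\xi$.
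Our task is to prove relations of this form.

\section{Explicit examples}

\subsection{Zero modes}\label{sec:zero}

Every $G_0$-invariant polynomial in $A$ and $B$ is a cocycle in $\Ext^\bullet(\CC,\CC)$.
Examples are $z=\frac14\tr AB$ and $d$. Eq.~(\ref{blocks}) gives another, the identity observed in \cite{A}:
\begin{equation}\label{tsquare}
t^2=(a_1-b_2)(a_2-b_1)=\det A+\det B+\tfrac12\tr(ABAB)-\tfrac14(\tr AB)^2.
\end{equation}
So even powers of $t$ descend to ghost number zero, and odd powers descend to $t$ itself.
They are all nonzero in the absolute bicomplex, by Lemma \ref{lem:ev}(b) at $L=R=\mathbf 1$.

The hypercharge $Y=\diag(0_4\,|\,1_4)$ defines the class $x\mapsto[Y,x]$ in $\Ext^1(\CC,\g)$, and
\begin{equation}\label{sigma}
\STr\big((\lambda_L-\lambda_R)[Y,x]\big)=\tr A^*A+\tr B^*B=4(a-t).
\end{equation}
So $a-t$ descends to $\Lambda$.

\subsection{A special pair of pure spinors}

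Let $\lambda_*$ be the point $L=\mathbf 1$, $R=\diag(1,1,-1,-1)$. There $z=d=t=0$ and $a=4$. Moreover,
\begin{equation}
[x,x]=0,\qquad [\Delta,x]=x,\qquad \Delta=\tfrac12\diag(-1,-1,1,1\,|\,1,1,-1,-1).
\end{equation}
The \emph{height} $\hgt M$ of a finite-dimensional module is the largest eigenvalue of $\Delta$ on it.
For example $\hgt\g=1$. The beta-deformations, including the nonphysical ones, form a subquotient of
$\g\otimes\g$ and have height at most $2$.

\begin{lemma}\label{lem:bound}
Let $V$ be a covariant cocycle of ghost number $k$. Suppose that $V(\lambda_*)\langle r\rangle\neq0$, where $xr=0$
and $\Delta r=mr$. Suppose that, in the absolute bicomplex, $V$ is cohomologous to a cocycle with values in a
$\g$-subcomplex $X$ of the BRST complex with finite-dimensional cohomology.
Then $k+m\leq q+\hgt H^q(X)$ for some $q$.
\end{lemma}

\begin{proof}
Restrict the cocycle to the subalgebra $\CC x$ and to the line $\CC r$.
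This gives a class in the hypercohomology $H^k(\CC x,\Hom(\CC r,X))$, which is nonzero by Lemma \ref{lem:ev}(b).
It is $\Delta$-invariant, because $\g$ acts trivially on its own cohomology.
The hypercohomology has a finite filtration by subquotients of $C^{k-q}(\CC x,\Hom(\CC r,H^q(X)))$.
On these the eigenvalues of $\Delta$ are at most $\hgt H^q(X)-(k-q)-m$. One of these bounds must be nonnegative.
\end{proof}

We apply this with the known values $H_Q^0=\CC$ and $H_Q^1=\g$ \cite[Section 3.1]{FM}.
Suppose that $k+m>2$, and that the descent of $V$ reaches ghost number two with values in a finite-dimensional
submodule $M\subset H_Q^2$. Let $X$ consist of all cochains of ghost numbers $0$ and $1$, and the ghost number two
cocycles with class in $M$. Lemma \ref{lem:bound} gives
\begin{equation}\label{bound}
M\neq0,\qquad \hgt M\geq k+m-2.
\end{equation}

\section{Finite-dimensional representations}

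\subsection{Line bundles on the super-Grassmannian}

Let $Gr$ be the Grassmannian of $2|2$-planes $\Pi\subset F$. It has dimension $8|8$ and body
$Gr_0\times Gr_1$, where $Gr_i=Gr(2,F_i)$. Let $\cS$ and $\cQ$ be the tautological and quotient bundles.
Both have superdimension zero, so $Gr$ has an invariant holomorphic volume form.
Put $\cL={\rm Ber}\,\cS^*$. On the body, $\cL$ is $\det\cS_0^*\otimes\det\cS_1$.

Let $J$ be the ideal generated by the odd functions. As in \cite{SS}, we filter by powers of $J$, with
\begin{equation}
J/J^2=\cS_0\otimes\cQ_1^*\;\oplus\;\cS_1\otimes\cQ_0^*.
\end{equation}
For $n\geq1$ define
\begin{equation}
\cM_n=H^4(Gr,\cL^{p}),\qquad p=n+2.
\end{equation}

\begin{lemma}\label{lem:modules}
The other cohomology groups of $\cL^p$ vanish, and $\hgt\cM_n=2n$. For $n\geq2$, $\cM_n$ is irreducible
with highest weight $(n,n,0,0\,|\,0,0,-n,-n)$.
\end{lemma}

\begin{proof}
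The irreducible summands of $\Lambda^\bullet(J/J^2)\otimes\cL^p$ are labelled by two Young diagrams $\mu,\kappa$
inside the $2\times2$ square. Their weights on the two factors are
\[
(p-\mu_2,\,p-\mu_1,\,\kappa_1,\,\kappa_2),\qquad(-p-\kappa'_2,\,-p-\kappa'_1,\,\mu'_1,\,\mu'_2),
\]
where a prime denotes the transposed diagram. Apply Bott's theorem for $p\geq3$.
The first factor has only $H^0$. The second has only $H^4$, with highest weight
$(\mu'_1-2,\mu'_2-2,2-p-\kappa'_2,2-p-\kappa'_1)$. Some summands give zero when $p=3$, and none do when $p\geq4$.

Put $k=|\mu|+|\kappa|$. The top eigenvalues of $\Delta$ on the two factors are $p-k/2$ and $p-4+k/2$.
So every irreducible $G_0$-component has height $2n$.

The component $\mu=(2,2)$, $\kappa=\emptyset$ has extreme hypercharge and Dynkin labels $[0,n,0]\otimes[0,n,0]$.
It contains a highest weight vector of the stated weight. Now let $n\geq2$, and conjugate $\Delta$ to be dominant.
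Its top eigenspace $T\subset\cM_n$ has dimension $2^8$ and is a module over the two $gl(2|2)$ blocks commuting
with $\Delta$. The highest weight restricts to $(n,n|0,0)$ and $(0,0|-n,-n)$.
Both are typical, with simple modules of dimension $2^4$. Hence $T$ is simple.
Every nonzero submodule of $\cM_n$ meets $T$, and $T$ generates $\cM_n$ under $G_0$.
\end{proof}

This highest weight is that of the dilaton harmonics generating $H_n$ in \cite{M}.
The component $\mu=\kappa=(2,2)$ has the quantum numbers of $\int d^4x\,\tr Z^{n+2}$.
The two components of extreme hypercharge have the same self-dual labels, so $\cM_n$ is self-dual for $n\geq2$.
We therefore need no separate series $H_n^\star$.

\subsection{Ext classes}\label{sec:ext}

Let $\mathfrak p\subset\g$ be the stabilizer of $\Pi$, let $K=S(GL(2)\times GL(2))^2$ be its even Levi subgroup,
and let $\chi$ be the fibre of $\cL$ at $\Pi$.
An odd element of $\mathfrak p$ acts by $(A_1,B_1)$ on $\Pi$ and by $(A_2,B_2)$ on $F/\Pi$. Put
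\begin{equation}
\alpha_i=\det A_i,\qquad\beta_i=\det B_i,\qquad\zeta_i=\tfrac12\tr A_iB_i,
\end{equation}
and let $\mathbb S$ be the polynomial ring on these six generators of degree two.
Call a polynomial \emph{of charge $j$} if it takes values in $\chi^j$.
Then $\alpha_1,\beta_2$ have charge $1$; $\alpha_2,\beta_1$ have charge $-1$; and $\zeta_1,\zeta_2$ have charge $0$.

\begin{lemma}\label{lem:ext}
An element of $\mathbb S$ of degree $k$ and charge $j$ defines a class in $\Ext^k(\cM_n,\cM_{n+j})$.
The group $\Ext^k(\CC,\cM_n)$ is the part of $\mathbb S$ of degree $k+4$ and charge $n+2$.
Yoneda products of these classes are products in $\mathbb S$.
\end{lemma}

\begin{proof}
The supervariety $G/K$ is affine, and the fibres of $G/K\to Gr$ are affine superspaces.
So the fibrewise de Rham complex gives acyclic resolutions of all $\cL^p$, compatible with products.
Their global sections are injective $G$-modules, whose invariants form the relative cochain complex
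$C^\bullet(\mathfrak p,K;\chi^p)$.

The grading element of $\mathfrak p$ lies in ${\rm Lie}\,K$ and acts trivially on $\chi$.
Hence these cochains contain no ghosts of the nilradical, and are polynomials in $A_i,B_i$.
For each $i$, $A_i$ and $B_i$ are two vectors of $SO(4)$, whose invariants are $\alpha_i,\beta_i,\zeta_i$.
So the complex is the charge $p$ part of $\mathbb S$. Its differential vanishes, since all degrees are even.
Multiplication by these closed invariant forms is a map of resolutions. Now use Lemma \ref{lem:modules}.
\end{proof}

\section{Covariant vertices}

Let $U\subset Gr$ be the open set where $\Pi_0$ is not Lagrangian. Let $U_0\subset U$ be the affine open set
where $\Pi_1$ is not Lagrangian either. The body of $U$ consists of two $H$-orbits: the body $H/SL(2)^4$ of $U_0$,
and a divisor $U_\infty$. We trivialize $\cL$ on the body of $U_0$ using $\omega_0$ and $\omega_1$.
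We abbreviate $\HH^q(R\Gamma(U,\cL^p))$ to $\HH^q(U,\cL^p)$.

\subsection{Koszul complex}

The leading term of $Q$ in the filtration by $J$ is a Koszul differential $\partial$ on $\Lambda^k(J/J^2)\otimes P$.
At a point $\Pi$ it is built from the eight linear forms in $\lambda$ whose vanishing means $x\Pi\subset\Pi$:
\begin{equation}\label{eight}
(L+R)\Pi_0\subset\Pi_1,\qquad(L-R)\Pi_0^\perp\subset\Pi_1^\perp.
\end{equation}
We use the following property of Cohen--Macaulay rings \cite{BH}. If $N$ forms cut out a set of codimension at least
$N-j$, then their Koszul homology vanishes in degrees $k>j$.

Put $R'=R\Gamma$, where $\Gamma\in Sp(F_0)$ is $-1$ on $\Pi_0$ and $+1$ on $\Pi_0^\perp$. Then $R'$ is again pure.

\begin{lemma}\label{lem:koszul}
At every point of $U$ the Koszul complex is exact in degrees $k\geq2$.
\end{lemma}

\begin{proof}
We must show that the set (\ref{eight}) has dimension at most $15$. It is a cone, so its dimension is upper
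semicontinuous in $\Pi$, and we may take $\Pi_1$ Lagrangian.
Then (\ref{eight}) reads $\pi L=\pi R'$, where $\pi:F_1\to F_1/\Pi_1$.

The matrices $\pi L$ are $2\times4$ matrices with $\omega_0$-orthogonal rows.
Under $Sp(4)\times GL(2)$ they form three orbits, of ranks $2,1,0$ and dimensions $7,5,0$.
The preimages in the irreducible cone have dimensions $11$, at most $10$, and $7$.
The last one is a quadric in $\Hom(F_0,\Pi_1)$.
So the three strata of (\ref{eight}) have dimensions at most $22-7$, $20-5$ and $14$.
\end{proof}

Now take $\Pi=\Pi^{(1)}$, and let $I\subset P$ be the ideal of the eight forms.

\begin{lemma}\label{lem:fierz}
(a) If $f\in P$ vanishes on the block-diagonal locus, then $tf\in I$.

(b) If $\eta\in\Lambda^1\otimes P^1$ is a Koszul cycle, then $t\eta$ is a boundary.
\end{lemma}

\begin{proof}
Group the $2\times2$ blocks of $L$ as $u=(L_{11},L_{22})$ and $s=(L_{12},L_{21})$.
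Define $u',s'$ from $R'$ in the same way. Put
\[
\nu(u)=\det u_1-\det u_2,\qquad u\cdot s=(u_1^*s_1+s_2^*u_2,\;u_1s_2^*+s_1u_2^*),
\]
and $\langle u,u'\rangle=\nu(u+u')-\nu(u)-\nu(u')$.
The pure spinor constraints are $\nu(u)=\nu(s)=0$, $u\cdot s=0$, and the same with primes.
In suitable odd coordinates $\theta$,
\[
\partial\theta=s-s',\qquad t=\langle s,s'\rangle-\langle u,u'\rangle,\qquad\langle s,s'\rangle=-\nu(s-s')\in I.
\]
Expanding the determinants gives $\nu(u\cdot s)=\nu(u)\nu(s)$ for arbitrary $u,s$.
Polarize this identity in both arguments and use the constraints. For every $w$ we get
\begin{equation}\label{fierz}
\langle u'\cdot s,\,u\cdot w\rangle=\langle u,u'\rangle\langle s,w\rangle,\qquad
\langle u\cdot s',\,u'\cdot w\rangle=\langle u,u'\rangle\langle s',w\rangle.
\end{equation}
The left sides lie in $I$, so $ts$ and $ts'$ lie in $I$. The components of $s$ and $s'$ generate the ideal of the
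block-diagonal locus. This proves (a).

Modulo boundaries, a cycle in $\Lambda^1\otimes P^1$ is a linear combination of the twenty constraints that vanishes
identically for $s=s'$. The only such combination is $\nu(s)-\nu(s')$.
So we may take $\eta=\langle s+s',\theta\rangle$. By (\ref{fierz}),
\[
\partial\langle u\cdot\theta,\,u'\cdot\theta\rangle=-\langle u,u'\rangle\,\eta.
\]
Since $I$ annihilates Koszul homology, (b) follows.
\end{proof}

\subsection{The kernel}

Modulo $I$, the element $x$ lies in $\mathfrak p$. Restriction to the point $\Pi^{(1)}$ therefore defines maps
\begin{equation}
\res:\HH^q(U,\cL^p)\longrightarrow P^q/I,
\end{equation}
compatible with products. On a section, $\res$ is the value at $\theta=0$.
The class of $\phi\in\mathbb S$ restricts to the $\mathfrak p$-cocycle which defines it, so $\res\phi$ is $\phi$
evaluated on the diagonal blocks of $x$.

\begin{lemma}\label{lem:kernel}
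Let $p\geq3$. The map $\res$ is injective on $\HH^q(U,\cL^{-p})$ for even $q\leq2p$.
There is a cocycle $\Phi_p\in(\Gamma(U,\cL^{-p})\otimes P^2)^H$ with $\res\Phi_p=t$.
\end{lemma}

\begin{proof}
We first work on $U_0$, where the graded pieces of the complex are $(\Lambda^k\otimes P^q)^{SL(2)^4}$.
Invariance under $(1,-1)\in H$ forces $k\equiv q$ modulo $2$.
Every cocycle in $J^k$ with $k\geq2$ is $Q$ of an element of $J^{k+1}$:
remove its leading term by Lemma \ref{lem:koszul}, and repeat.

If $q$ is even and $\res W=0$, we can remove the $\theta^0$ term of $W$ by an exact term.
What remains lies in $J^2$ and so is exact. This proves injectivity on $U_0$.

Choose an invariant section $\Xi$ of ghost number zero with body $1$.
The leading term of $Q\Xi$ is a cycle in $\Lambda^1\otimes P^1$. By Lemma \ref{lem:fierz}(b) we can correct $t\Xi$ by a
term in $J^2$ so that its $Q$-variation lies in $J^3$. A further correction in $J^4$ makes it closed.

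It remains to remove the poles on $U_\infty$. Put
\[
\cE_k(m)=\Lambda^k(J/J^2)\otimes\cL^{-p}\otimes(\det\cS_1^*)^m.
\]
For $m\geq0$ these bundles have no higher cohomology on $U$. Indeed, the first factor of $U$ is affine, and on the
second we can use the computation of Lemma \ref{lem:modules} with the factors interchanged.
It follows that $\cL^{-p}$ is acyclic on $U$, and that $\cE_k(m)$ is acyclic on $U_\infty$ for $m\geq1$.

Consider the complex of polar parts, built from $\Gamma(U_0,\cL^{-p})/\Gamma(U,\cL^{-p})$.
Filter it by $J$ and then by the order of the pole. The graded pieces are
\[
\Gamma\big(U_\infty,\;\cE_k(m)\otimes P^q\big)^H,\qquad m\geq1,
\]
with differential $\partial$. By Lemma \ref{lem:koszul} and acyclicity, there is no homology at $k\geq2$.

For $k\leq1$, take the one-parameter subgroup of $H$ with weight $1$ on the Lagrangian plane $\Pi_1$ and weight $-1$ on a
Lagrangian complement. It has weight $k-2p-2m$ on the fibre of $\cE_k(m)$, and weights at most $q$ on $P^q$.
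So there are no invariants when $q\leq2p$.
The complex of polar parts is thus exact for $q\leq2p$, and in this range $U$ and $U_0$ have the same $\HH^q$.
\end{proof}

\subsection{Integration over the boundary}\label{sec:trace}

Let $S^4\subset Gr_0$ be the totally real orbit of $USp(4)$ through $\Pi_0^{(1)}$, and put $\Sigma=S^4\times Gr_1\subset U$.
Integration over $\Sigma$ with the invariant volume form is a $\g$-invariant functional $\Tr$ on $H^4(U,\cO)$.
This is the top cohomology group of $U$, so we get maps
\begin{equation}
\Tr:\HH^q(U,\cO)\longrightarrow(P^{q-4})^H.
\end{equation}
For block-diagonal $\lambda$ both planes $\Pi^{(i)}$ are zeros of $x$, and a class $W$ has well-defined values $W_{(i)}$ there.

\begin{lemma}\label{lem:trace}
With a suitable constant normalization,
\begin{equation}\label{trace}
\Tr W=\frac{W_{(1)}-W_{(2)}}{t\,(a_1-a_2)}.
\end{equation}
\end{lemma}

We use the localization theorem of \cite{SZ}, in its version for cs-manifolds \cite{SV}.
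Let $D$ be an odd vector field on a compact oriented cs-manifold, and let the flow of $D^2$ lie in a compact torus.
Suppose that the zeros of $D$ are isolated, with invertible linearization.
Then the integral of a $D$-invariant density is the sum of its values at the zeros, multiplied by
\emph{nonzero} factors which do not depend on the density.

\begin{proof}
Take $L$ and $R$ diagonal. The matrix $x^2$ has eigenvalues $z\pm y_1$ on $\Pi^{(1)}$ and $z\pm y_2$ on $\Pi^{(2)}$,
each with a $1|1$-dimensional eigenspace. Assume that they are distinct and that $y_1,y_2$ are imaginary.
Such $\lambda$ are Zariski dense among diagonal ones.

Compute $R\Gamma(U,\cO)$ by Dolbeault forms along $Gr_1$, holomorphic in the other variables.
This resolution and that of Section \ref{sec:ext} both map to their tensor product, and passing from one to the other
changes neither the trace nor the values at zeros of $x$. The equivariant differential is
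\[
D=\bar\partial+x+\iota,
\]
where $\iota$ is contraction with the antiholomorphic part of the vector field $x^2$ on $Gr_1$.
The forms restrict to functions on a cs-manifold of dimension $12|12$ with body $\Sigma$.
There $D$ preserves the measure, and $D^2$ is the compact rotation generated by $x^2$.

The zeros of $D$ are the $x$-invariant planes in $\Sigma$.
At most one eigenvalue of $x^2$ vanishes, so an invariant $2|2$-plane is a sum of two eigenspaces.
Four of the six sums are Lagrangian. The other two are $\Pi^{(1)}$ and $\Pi^{(2)}$.
At these points $D^2$ has the nonzero weights $\pm y_1\pm y_2$. Hence
\[
\Tr W=c_1W_{(1)}+c_2W_{(2)},
\]
with nonzero $c_i(\lambda)$ independent of $W$.

For degree reasons $\Tr1=0$, so $c_2=-c_1$. The class $\alpha_2\beta_2$ has degree four and charge zero, so its trace is a
constant. By (\ref{disc}) this constant is $c_1\,t\,(a_1-a_2)=c_1(y_1^2-y_2^2)\neq0$. We normalize it to $1$.
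\end{proof}

We can now define the covariant ghost number two vertex of $\cM_n$:
\begin{equation}\label{vertex}
v_n\langle\rho\rangle=\Tr(\rho\,\Phi_{n+2}),\qquad\rho\in\cM_n.
\end{equation}

\section{Resolving invariant vertices}

\subsection{Invariant polynomials}

For $\phi\in\mathbb S$, let $\phi_{(1)}$ be its value at $\alpha_i=a_i$, $\beta_i=b_i$, $\zeta_i=z$.
Let $\phi_{(2)}$ be the same with the two blocks interchanged.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and let $\phi\in\Ext^\bullet(\CC,\cM_n)$, viewed as an element of $\mathbb S$ of charge $n+2$. Then
\begin{equation}\label{main}
v_n\circ\phi=\frac{\phi_{(1)}-\phi_{(2)}}{a_1-a_2}\quad\in P^H.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{vertex}), $v_n\circ\phi=\Tr(\phi\,\Phi_{n+2})$. The values of $\phi\,\Phi_{n+2}$ at the two zeros are $t\phi_{(1)}$ and $t\phi_{(2)}$.
Apply Lemma \ref{lem:trace}. By Lemma \ref{lem:inv}, the block-diagonal values determine the invariant.
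\end{proof}

Put $h_k=(a_1^{k+1}-a_2^{k+1})/(a_1-a_2)$. This is a polynomial in $a$ and $d$, monic of degree $k$ in $a$.
So the products $z^id^jt^lh_k$ form a basis of $P^H$. Those with $k+l\leq1$ were resolved in Section \ref{sec:zero}.

\begin{corollary}\label{cor:main}
(a) For $k+l\geq2$,
\begin{equation}\label{basis}
z^id^jt^lh_k=v_{k+l-1}\circ\Big(\zeta_1^i\,(\alpha_1\alpha_2)^j\,(\alpha_1-\beta_2)^l\,\alpha_1^{k+1}\Big).
\end{equation}
If the left side has degree $2N$, the class on the right is a Yoneda product of $N-1$ classes in $\Ext^2$.
In particular, every invariant polynomial descends to ghost number at most two in finite-dimensional representations.

(b) Every monomial in the generators of $\mathbb S$ is nonzero in each of the groups of Lemma \ref{lem:ext} to which it belongs.
It remains nonzero in absolute cohomology.

(c) Let $f\in\CC[z,d,t,a]$ have degree $2N\geq4$ and contain the monomial $a^N$.
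Then its class in $E_\infty^{2N-2,2}$ is nonzero. It cannot be represented in a finite-dimensional submodule of $H_Q^2$
of height less than $\hgt\cM_{N-1}$. In particular, each $v_n$ is BRST nontrivial.
\end{corollary}

\begin{proof}
Eq.~(\ref{basis}) follows from (\ref{main}) and (\ref{blocks}). The class has $N+1$ factors of degree two.
Three factors of charge $1$ combine into an element of $\Ext^2(\CC,\cM_1)$. The others act as $\Ext^2$ classes between the $\cM_m$,
if we apply those of positive charge first. This proves (a).

For (b), a class starting at $\cM_m$ can be composed with $\alpha_1^{m+2}$.
So it is enough to consider a monomial $\phi$ of charge $p\geq3$ starting at $\CC$.
Take $L=\mathbf 1$ and $R=\epsilon\diag(1,1,-1,-1)$. Then $x^2$ is a scalar matrix, so $[x,x]=0$ in $\g$.
Also $a_1=b_2=(1+\epsilon)^2$, $a_2=b_1=(1-\epsilon)^2$ and $z=1-\epsilon^2$.
The right side of (\ref{main}) is a power of $z$ times $h_{p-1}$, which is nonzero for generic $\epsilon$.
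Apply Lemma \ref{lem:ev}(b).

In (c) we have $f(\lambda_*)\neq0$, so (\ref{bound}) applies with $k=2N$ and $m=0$. For the last statement take $f=h_{n+1}$.
\end{proof}

The class of a resolution is not unique in $E_2$. For example, (\ref{basis}) resolves $t^N$ in $\cM_{N-1}$,
while (\ref{tsquare}) resolves it in the trivial representation. Part (c) shows that no such reduction is possible
for a generic invariant.

\subsection{Products with physical vertices}

\begin{theorem}\label{thm:product}
For $n\geq1$,
\begin{equation}\label{rule1}
z\,v_n\simeq v_n\circ\zeta_1,\qquad d\,v_n\simeq v_n\circ\alpha_1\alpha_2,\qquad t\,v_n\simeq v_{n+1}\circ(\alpha_1-\beta_2).
\end{equation}
For $n\geq2$,
\begin{equation}\label{rule2}
a\,v_n\simeq v_{n+1}\circ\alpha_1+v_{n-1}\circ\alpha_2,\qquad t\,v_n\simeq v_{n-1}\circ(\alpha_2-\beta_1).
\end{equation}
Consequently, if $f(z,d,t,a)$ has degree less than $n$ in $a$, then
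\begin{equation}\label{rule3}
f\,v_n\simeq\sum_jv_{n+j}\circ f_j,
\end{equation}
where $f_j$ is the charge $j$ part of $f(\zeta_1,\,\alpha_1\alpha_2,\,\alpha_1-\beta_2,\,\alpha_1+\alpha_2)$.
\end{theorem}

\begin{proof}
Put $p=n+2$. If $\phi$ has charge $j$, then $v_{n+j}\circ\phi$ is obtained from (\ref{vertex}) by replacing $\Phi_p$ with
$\phi\,\Phi_{p+j}$. So it is enough to prove the relations for the kernels. Consider
\[
a\,\Phi_p-\alpha_1\Phi_{p+1}-\alpha_2\Phi_{p-1}\in\HH^4(U,\cL^{-p}).
\]
Its restriction is $t\,(a-\det A_{11}-\det A_{22})$. By (\ref{blocks}) the bracket vanishes on the block-diagonal locus.
So the restriction is zero by Lemma \ref{lem:fierz}(a), and the class is zero by Lemma \ref{lem:kernel}.
The other identities in (\ref{blocks}) give the other four relations in the same way; the degree is at most $6\leq2p$.
Iteration gives (\ref{rule3}).
\end{proof}

If $f$ has degree $2N$ and contains $a^N$, the height of the top term $\cM_{n+N}$ cannot be lowered.
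To see this, compose with $\alpha_1^{n+2}$ and apply Corollary \ref{cor:main}(c) to $fh_{n+1}$.

\section{Resolving wedge products}

Let $e$ be the third basis vector of $F_0$ and $\varphi$ the third coordinate on $F_1$.
Then $E=e\otimes\varphi$ is an odd element of $\g$. The stabilizer $G_E$ of the line $\CC E$ is parabolic.
The quotient $Fl=G/G_E$ is the flag supervariety $\varphi(e)=0$, with body $\mathbb P^3\times\mathbb P^3$ and odd dimension $7$.
Let $\cO(n)$ be the line bundle on $Fl$ with fibre dual to $\CC E^{\otimes n}$, and put
\begin{equation}
\cR_n=H^0(Fl,\cO(n))^*.
\end{equation}
This is the universal finite-dimensional module generated by a vector $r$ which transforms under $G_E$ as $E^{\otimes n}$.
The wedge product is the covariant cocycle on $\cR_n$ with
\begin{equation}
\Lambda^n\langle r\rangle=\Lambda\langle E\rangle^n.
\end{equation}
The map $r\mapsto E^{\otimes n}$ sends $\cR_n$ to the traceless tensors in $S^nF\otimes\Lambda^nF^*$, and then to their
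quotient $K_n$ used in \cite{M}. The wedge product of \cite{M} pulls back to $\Lambda^n$, and so does any resolution of it.

\begin{theorem}\label{thm:wedge}
Let $n\geq3$.

(a) If the descent of $\Lambda^n$ reaches ghost number two with values in a finite-dimensional submodule
$M\subset H^2_Q$, then $\hgt M\geq2n-2$. In particular $M$ is not the beta-deformation, and (C3) is false.

(b) There is a class $\xi_n\in\Ext^{n-2}(\cR_n,\cM_{n-1})$ such that
\begin{equation}
\Lambda^n\simeq v_{n-1}\circ\xi_n.
\end{equation}
So the bound in (a) is attained.
\end{theorem}

For (a), note that at $\lambda_*$ we have $xr=0$, $\Delta r=nr$ and $\Lambda\langle E\rangle=\varphi((L-R)e)=2$.
So (\ref{bound}) applies with $k=m=n$. This also shows that $\Lambda^n\neq0$ in $\HH^n(\cR_n^*)$.
To prove (b), we show that this group is one-dimensional, and then construct $\xi_n$ with $v_{n-1}\circ\xi_n\neq0$.

\subsection{Uniqueness of the wedge product}

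On $Fl$ the leading term of $Q$ is the Koszul differential of the seven independent linear forms in $Ae$ and $\varphi A$.

\begin{lemma}\label{lem:regular}
These seven forms are a regular sequence in $P$.
\end{lemma}

\begin{proof}
We must show that the set $Le=-Re$, $\varphi L=-\varphi R$ has dimension at most $15$.
Fix $Le=w\neq0$. In symplectic bases starting with $e$ and $w$, with blocks of sizes $1,2,1$, the constraints give
\[
L=\begin{pmatrix}1&\ell&\ell_0\\0&m&\ell'\\0&0&\det m\end{pmatrix},
\]
where $\ell'$ is determined by $\ell$ and $m$. So $L$ has seven coordinates $(\ell,\ell_0,m)$, and the same holds for $R$.
There are three cases.
\begin{itemize}
\item If $\varphi(w)\neq0$, choose the basis so that $\varphi L$ is proportional to the first row.
This gives three independent linear equations, and dimension at most $4+14-3$.
\item If $\varphi(w)=0$ and $\varphi$ is not proportional to $\omega_1(w,\cdot)$, we get two independent linear equations on $m$.
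The dimension is at most $3+14-2$.
\item Otherwise $w$ lies on a line, and the dimension is at most $1+14$.
\end{itemize}
The case $\varphi L\neq0$ is symmetric. Finally, let $Le=0$ and $\varphi L=0$. Then $c_L=0$ and $L$ has rank at most two.
In rank two its kernel and image are Lagrangian planes, each varying in a pencil, which gives dimension $1+1+4$.
In lower rank the dimension is at most $5$. So these pairs $(L,R)$ have dimension at most $12$.
\end{proof}

\begin{lemma}\label{lem:unique}
For $n\geq3$, the bundle $\cO(n)$ has no higher cohomology, and $\HH^n(\cR_n^*)=\CC\Lambda^n$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the rank three quotient bundle on $\mathbb P^3$.
The odd conormal bundle of $Fl$ has composition factors $\cO(-1,-1)$, $\cO(-1)\boxtimes\mathcal T$ and $\mathcal T\boxtimes\cO(-1)$.
So $\cO(n)$ is filtered by products of bundles $\Lambda^j\mathcal T\otimes\cO(m)$ with $m\geq n-4\geq-1$.
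These have no higher cohomology, by Bott's theorem.

The group $H$ is transitive on $\mathbb P^3\times\mathbb P^3$. By Lemma \ref{lem:regular}, the Koszul complex is therefore a resolution by
acyclic bundles. Removing leading terms as before, we find that a covariant cocycle $V$ is exact whenever
$V\langle r\rangle$ lies in the ideal of the seven forms.

In ghost number $n$, $V\langle r\rangle$ has the same degree and the same $H$-weight as $\varphi(Le)^n$.
This weight is extremal, so $V\langle r\rangle$ is a polynomial in $\varphi(Le)$ and $\varphi(Re)$.
Modulo $\varphi(Ae)$, such polynomials form a one-dimensional space.
\end{proof}

\subsection{Construction of the class}

Let $i:Z\hookrightarrow Gr$ be the subvariety of planes $\Pi\subset\ker\varphi$. It is $G_E$-invariant and smooth, of codimension $2|2$.
Its normal bundle is $\Hom(\cS,F/\ker\varphi)$. The line $F/\ker\varphi$ is odd, so the Berezinian of the normal bundle is $\cL^{-1}$.
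Thus sections of $\cL^{-1}$ are volume forms on $Z$, and there is an equivariant Gysin map
\begin{equation}
i_*:R\Gamma(Z,\cL^n)\longrightarrow R\Gamma(Gr,\cL^{n+1})[2].
\end{equation}
In Dolbeault terms it is multiplication by the delta-function of $Z$.

In the notation of Section \ref{sec:ext}, consider the adjugate $B_2^*$ as an odd endomorphism of $F/\Pi$ of charge $1$.
Its anticommutator with $x$ is $\beta_2\mathbf 1$. Hence $x\mapsto B_2^*$ is a one-cocycle of $\mathfrak p$ with values in
$({\rm End}(F/\Pi)/\CC\mathbf 1)\otimes\chi$. On $Z$ we can take its matrix element
\begin{equation}
\gamma=\varphi(B_2^*e)\in\Ext^1_{G_E}\big(\CC E,\,R\Gamma(Z,\cL)\big).
\end{equation}
This is well defined because $\varphi$ vanishes on $\Pi$ and on $e$. Put
\begin{equation}
\xi_n=i_*(\gamma^n)\in\Ext^{n-2}_{G_E}(\CC E^{\otimes n},\cM_{n-1})=\Ext^{n-2}(\cR_n,\cM_{n-1}).
\end{equation}
The degree is $n+2-4$. The equality is Frobenius reciprocity, which applies by the vanishing in Lemma \ref{lem:unique}.

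Choose diagonal $L,R$ with $R_{33}=-L_{33}\neq0$, so that $xr=0$. Then $y_2=\pm z$.
We can still make $y_1,y_2$ imaginary and the eigenvalues $z\pm y_i$ distinct. By (\ref{disc}) this implies $t\neq0$.
At this $\lambda$, up to a nonzero constant,
\begin{equation}
(v_{n-1}\circ\xi_n)\langle r\rangle=\int_\Sigma\Phi_{n+1}\,i_*(\gamma^n)=\int_{\Sigma\cap Z}\Phi_{n+1}\,\gamma^n.
\end{equation}
Apply localization on $\Sigma\cap Z=S^4\times\mathbb P^2$, as in Section \ref{sec:trace}.
The only zero is now $\Pi^{(1)}$, since $\Pi^{(2)}\not\subset\ker\varphi$.
The integrand there is $t\,(2L_{33})^n\neq0$, so the integral is nonzero.
An exact covariant cochain would vanish on $r$, because $xr=0$. Hence $v_{n-1}\circ\xi_n$ is a nonzero class.
By Lemma \ref{lem:unique} it equals $\Lambda^n$ after rescaling $\xi_n$. This proves Theorem \ref{thm:wedge}. \qed

\section{Conclusion and open questions}

We have found the resolution classes of all invariant polynomials and of the wedge powers of $\Lambda$.
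In both families the Kaluza--Klein level must in general grow with the ghost number.
A generic invariant of degree $2N$ reaches $\cM_{N-1}$, and $\Lambda^n$ reaches $\cM_{n-1}$.
The classes are explicit, while the intermediate primitives $W_i$ are only shown to exist.

\subsection{Remaining cases}

Theorem \ref{thm:product} does not cover $a\,v_1$. This is the reason for the restriction on $f$ in (\ref{rule3}).
The missing step involves $\cL^2$, for which our vanishing arguments fail.
Also, we constructed $\xi_n$ on the universal module $\cR_n$ and have not determined whether it comes from $K_n$.
The disproof of (C3) does not depend on this.

\subsection{Ghost number three}

For $n\geq2$, Eqs.~(\ref{rule1}) and (\ref{rule2}) give two resolutions of $t\,v_n$. Their difference
\begin{equation}
v_{n+1}\circ(\alpha_1-\beta_2)-v_{n-1}\circ(\alpha_2-\beta_1)\in E_2^{2,2}
\end{equation}
vanishes in $E_\infty$. It is therefore $d_2$ of a $\g$-map $\cM_n\to H_Q^3$, that is, the obstacle to choosing the
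corresponding ghost number three vertices covariantly. This obstacle changes the level, a possibility raised in
\cite[Section 9]{M}. It is nonzero with coefficients in $\cM_{n+1}\oplus\cM_{n-1}$, by Lemma \ref{lem:ext}.
We have not proved that it stays nonzero with coefficients in all of $H_Q^2$.

\end{document}
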